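\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\begin{center}
{\Large LEPTOGENESIS: HEAVY DIRAC NEUTRINOS AND FOUR MORE
$E_6$ SUBGROUPS AT THE TEV SCALE\\}
\vspace{0.2in}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Only two subgroups of $E_6$ have been thought able to survive to the TeV scale
if the baryon asymmetry comes from the decay of heavy singlet neutrinos. This
count assumes that the mass which violates $B-L$ is a Majorana mass. We find
all subgroups which allow such a mass, whether Majorana or Dirac. Those without
new colored gauge bosons are exactly six. The four new ones are based on
$U(1)_I$, $SU(2)_I$, $U(1)_\eta$, and $SU(3)_L$. For each we give a model which
generates the observed asymmetry, preserves it, and has realistic neutrino
masses. If there are no fields beyond three $\underline{27}$'s, the number of
solutions is exactly three.
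\end{abstract}

\section{Introduction}

A neutrino $N$ which is a singlet under $G_{SM} = SU(3)_C \times SU(2)_L \times
U(1)_Y$ may have a large mass and couple to the lepton and Higgs doublets. In
terms of left-handed superfields,
\begin{equation}
W = \tfrac12 M N N + y\, N L H^c .
\label{maj}
\end{equation}
This gives a seesaw neutrino mass \cite{seesaw}. The decay of $N$ also creates
a $B-L$ asymmetry \cite{fy}, which sphalerons turn into baryons \cite{krs}.

Suppose that the gauge group at the TeV scale is a larger subgroup $G$ of $E_6$.
Then Eq.~(\ref{maj}) requires $N$ to be a singlet of $G$. On this basis, Ma
\cite{ma} and Hambye, Ma, Raidal, and Sarkar \cite{hmrs} concluded that $G$ must
be the $U(1)_N$ model \cite{ma96} or the skew left-right model \cite{ma87}.
Later work has developed leptogenesis in the former \cite{klmn}, and has used
the same argument to exclude the neutral $SU(2)_I$ (also called $SU(2)_N$)
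explicitly \cite{dhrs}.

However, a mass term may violate $B-L$ without being a Majorana mass. Let $P$ be
a second singlet of $G_{SM}$, with $B-L=0$ and with $G$ charges opposite to those
of $N$. Then
\begin{equation}
W = M N P
\label{dir}
\end{equation}
is invariant under $G$ and violates $B-L$ by one unit. In Sec.~2 we show that
this is enough for leptogenesis. In Sec.~3 we find every $G$ which allows either
kind of mass. In Secs.~4 and 5 we build the new models.

\section{Leptogenesis from Dirac Neutrino Decay}

Take two heavy pairs, with real masses $M_1 < M_2$ and
\begin{equation}
W_{\rm heavy} = M_a N_a P_a + y_{ai} N_a L_i H^c + \kappa_a P_a \zeta X ,
\label{heavy}
\end{equation}
where $\zeta$ and $X$ are light and have $B-L=0$. Define
\begin{equation}
p_{ab} = 2 \sum_i y_{ai}^* y_{bi}, \qquad q_{ab} = \kappa_a^* \kappa_b .
\end{equation}
The scalar $\tilde N_a$ has two classes of decays. The first is into the
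antifermions of $L_i H^c$, with $B-L=1$ and amplitude $y_{ai} \sqrt s$. The
second comes from $|M_a \tilde N_a + \kappa_a \zeta X|^2$ and is into the scalars
$\zeta X$, with $B-L=0$ and amplitude $\kappa_a^* M_a$. The total width is
$\Gamma_a = (p_{aa}+q_{aa}) M_a/16\pi$.

Rescattering within one class cancels in the sum over that class. The two classes
have no field in common, so no vertex graph connects them. This leaves the
self-energy graph \cite{self}. If $A_{af}$ is the tree amplitude into the state
$f$, its absorptive part gives
\begin{equation}
A_{1f} \to A_{1f} - \frac{i A_{2f} \Pi_{21}}{M_1^2 - M_2^2}, \qquad
\Pi_{21} = \sum_g \frac{A_{2g}^* A_{1g}}{16\pi}
= \frac{M_1^2 p_{21} + M_1 M_2 q_{12}}{16\pi} .
\end{equation}
For the antiparticle, all couplings are conjugated. Summing over the first class,
for which $\sum_f A_{1f}^* A_{2f} = M_1^2 p_{12}$, we get
\begin{equation}
\sum_f \left( |A_{1f}|^2 - |\bar A_{1f}|^2 \right)
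= \frac{4 M_1^2\, {\rm Im} (p_{12} \Pi_{21})}{M_1^2 - M_2^2}
= \frac{M_1^3 M_2\, {\rm Im} (p_{12} q_{12})}{4\pi (M_1^2 - M_2^2)} .
\end{equation}
The scalar $\tilde P_1^*$ has amplitudes $y_{ai} M_a$ and $\kappa_a^* \sqrt s$,
which give the same result. So do the fermions, by supersymmetry. Averaged over
particles and antiparticles, the $B-L$ created per decay is therefore
\begin{equation}
\epsilon = \frac{1}{8\pi}\, \frac{M_1 M_2}{M_1^2 - M_2^2}\,
\frac{{\rm Im} (p_{12} q_{12})}{p_{11} + q_{11}} .
\label{eps}
\end{equation}
This agrees with the asymmetry found by Murayama and Pierce \cite{mp} for heavy
doublets with a superpotential of the same form. Their model conserves $B-L$ and
hides a compensating asymmetry in right-handed neutrinos \cite{dlrw}. Here
$\zeta$ and $X$ will be Higgs fields which cannot carry $B-L$, so the asymmetry
is a net one.

The heavy neutrinos have gauge interactions, so most of them annihilate before
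they decay \cite{hambye}. Let $\Sigma$ be the number of particles plus
antiparticles of mass $M_1$ per unit entropy, and let $z = M_1/T$. With the
expansion rate ${\cal H} = 1.66 \sqrt{g_*}\, T^2/M_P$, and before decays become
important \cite{kt},
\begin{equation}
\frac{d\Sigma}{dz} = - \frac{\lambda}{z^2} (\Sigma^2 - \Sigma_{eq}^2), \qquad
\lambda = 0.132 \sqrt{g_*}\, M_1 M_P \langle \sigma v \rangle .
\end{equation}
Here $\Sigma_{eq} = 90 z^2 K_2(z)/(\pi^4 g_*)$ for the eight states of one pair,
and it is larger for a $G$ multiplet. Since $\Sigma_{eq}$ decreases, a solution
which starts in equilibrium has $\Sigma \geq \Sigma_{eq}$. Also
$d(1/\Sigma)/dz \leq \lambda_{max}/z^2$. Hence for any $z_0$ the surviving
abundance obeys
\begin{equation}
\frac{1}{\Sigma_\infty} \leq \frac{1}{\Sigma_{eq}(z_0)}
+ \frac{\lambda_{max}}{z_0} .
\label{bound}
\end{equation}

Only an upper limit on the cross section is needed. A Dirac fermion of $U(1)$
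charge $Q$ annihilates at threshold into gauge bosons and light chiral multiplets
of charges $Q_i$ with
\begin{equation}
\sigma v = \frac{\pi \alpha^2}{M_1^2}
\left[ Q^4 + \frac34 Q^2 \sum_i Q_i^2 \right] .
\end{equation}
In the models below, normalized to $\sum Q_i^2 = 3$ per $\underline{27}$, the
factor $Q^2 \sum Q_i^2$ and its nonabelian analogs are less than 6. Thus
$\sigma v \lesssim 0.3/M_1^2$ even for $\alpha = 0.1$, and the superpartner
channels are of the same order. We adopt $\langle \sigma v \rangle \leq 1/M_1^2$
as a conservative estimate. All the models have $330 < g_* < 450$.

Now choose $y_{1i} \propto y_{2i}$, with $\delta = -\arg (p_{12} q_{12})$ and
\begin{equation}
M_1 = 10^{13}~{\rm GeV}, \quad M_2 = 10 M_1, \quad
p_{11} = q_{11} = 10^{-7}, \quad p_{22} = q_{22} = \tfrac14 .
\label{point}
\end{equation}
For the least favorable value $g_* = 450$, we have $\lambda_{max} = 3.4 \times
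10^6$ and $\Sigma_{eq}(8) = 2.4 \times 10^{-5}$. Equations (\ref{eps}) and
(\ref{bound}) give
\begin{equation}
\epsilon = 5.0 \times 10^{-4} \sin\delta, \qquad
\Sigma_\infty \geq 2.1 \times 10^{-6} .
\end{equation}

At this point $K = \Gamma_1/{\cal H}(M_1) \simeq 1.5 \times 10^{-4}$. The decays
occur at $z \simeq \sqrt{2/K} > 100$, long after annihilation has stopped, and
inverse decays are suppressed by $e^{-z}$. Exchange of the heavier pair gives the
operator $L H^c \zeta X/M_2$. It mediates 36 two-body reactions which raise $B-L$
(6 choices of the two fermions, and 6 of the initial pair). Each has a cross
section of at most $p_{22} q_{22}/(16\pi M_2^2)$. With $T^3/\pi^2$ targets per
state, the washout rate is
\begin{equation}
\frac{\Gamma_W}{\cal H} \lesssim
\frac{36\, p_{22} q_{22} T^3}{16 \pi^3 M_2^2 {\cal H}} < \frac{2}{z} ,
\end{equation}
which is an effect of a few percent. The heavier pair has a decay asymmetry of
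$4 \times 10^{-7} \epsilon$ and an abundance below 0.02, so its own decays add
less than 1\%. The entropy released is of relative order $z \Sigma_\infty$, which
matters only if $\Sigma_\infty$ is far above our lower limit. Hence
\begin{equation}
\frac{n_{B-L}}{s} \simeq \epsilon\, \Sigma_\infty \gtrsim 1.0 \times 10^{-9}
\qquad (\sin\delta = 1).
\label{yield}
\end{equation}

\section{Complete List of Possible $E_6$ Subgroups}

The convenient subgroup for this problem is $SU(5) \times SU(2)_I \times
U(1)_\eta$, under which \cite{group}
\begin{align}
\underline{27} &= (10,1)_2\,[Q,u^c,e^c] + (5^*,2)_{-1}\,[(h^c,H),(d^c,L)]
\nonumber \\
&\quad + (5,1)_{-4}\,[h,H^c] + (1,2)_5\,[N,S], \label{27} \\
\underline{78} &= (24,1)_0 + (1,3)_0 + (1,1)_0
+ \left[ (5,1)_6 + (10,2)_{-3} + c.c. \right] . \label{78}
\end{align}
The subscript is $\eta$. The first member of each doublet has $I \equiv T_{3I} =
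+1/2$. In the notation of Ref.~\cite{ma}, $H = (\nu_E,E)$ and $H^c =
(E^c,N_E^c)$. We use the same $B-L$ as in that paper, namely
\begin{equation}
B-L = \tfrac45 Y + \tfrac1{10} \eta + I ,
\label{bl}
\end{equation}
so that $B-L$ is 1 for $N$ and 0 for $S$.

Let $G$ be a connected group with $G_{SM} \subset G \subset E_6$. We impose two
conditions.
\begin{itemize}
\item[(A)] The interactions of the light fields conserve $B-L$. In particular,
the gauge bosons of $G$ have definite $B-L$.
\item[(B)] Some $G$-invariant mass term of the singlet neutrinos violates $B-L$.
These neutrinos may come from any number of $\underline{1}$'s,
$\underline{27}$'s, and $\underline{27}^*$'s.
\end{itemize}
Equation (\ref{maj}) is a special case of (B).

Consider (A) first. Let $\mathfrak t$ be the 6-dimensional Cartan subalgebra of
$E_6$, and $\mathfrak t_0$ the 4-dimensional one shared by $G_{SM}$ and $SU(5)$.
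The Lie algebra $\mathfrak g$ of $G$ is mapped into itself by commutation with
$\mathfrak t_0$ and with $B-L$. These five charges distinguish all 72 roots of
Eq.~(\ref{78}) from each other and from zero. Indeed, the nonzero weights of the
$24, 10, 10^*, 5, 5^*$ are all different. The two members of an $SU(2)_I$ doublet
differ by one unit of $B-L$, and the two roots in $(1,3)$ have $B-L = \pm 1$.
Hence $\mathfrak g$ is spanned by $\mathfrak g \cap \mathfrak t$ and a set of root
vectors. Each root $\alpha$ in this set comes with $-\alpha$. Their commutator,
the coroot of $\alpha$, then lies in $\mathfrak g \cap \mathfrak t$.

Consider (B) next. The singlets available are $N, S, \bar N, \bar S$, and $E_6$
singlets $\zeta$. Up to conjugation, the only bilinears with $B-L \neq 0$ are
\begin{equation}
NN, \qquad N\zeta, \qquad NS, \qquad N \bar S .
\end{equation}
The weight $w$ of an allowed bilinear must vanish on $\mathfrak g \cap
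\mathfrak t$. This has two consequences. First, $\mathfrak g \cap \mathfrak t$ is
either $\mathfrak t_0$ or the 5-dimensional space on which $w$ vanishes. Second,
every root of $G$ has $(w,\alpha) = 0$.

From Eq.~(\ref{27}), ${\rm Tr}\, \eta^2 = 180$, ${\rm Tr}\, I^2 = 3$, and
${\rm Tr}\, \eta I = 0$. Since $w$ is an $SU(5)$ singlet,
\begin{equation}
(w,\alpha) = \tfrac1{30} \eta_w \eta_\alpha + 2 I_w I_\alpha .
\end{equation}
Its values are as follows, where the subscripts are $(\eta,I)$.
\begin{center}
\begin{tabular}{lc|ccccc}
mass term & $w$ & $24_{0,0}$ & $10_{-3,1/2}$ & $1_{0,1}$ & $5_{6,0}$
& $10_{-3,-1/2}$ \\ \hline
$N\zeta$ ($NN$ has $2w$) & $(5,1/2)$ & 0 & 0 & 1 & 1 & $-1$ \\
$NS$ & $(10,0)$ & 0 & $-1$ & 0 & 2 & $-1$ \\
$N \bar S$ & $(0,1)$ & 0 & 1 & 2 & 0 & $-1$
\end{tabular}
\end{center}
Collecting the zeros in each row, we find
\begin{equation}
G \subset SO(10)', \qquad G \subset SU(5) \times SU(2)_I, \qquad {\rm or}
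\qquad G \subset SU(6),
\label{three}
\end{equation}
where $SO(10)'$ is the subgroup which leaves $N$ fixed.

Conversely, each of these three groups allows its mass term. For $SO(10)'$ it is
$NN$. For $SU(2)_I$ it is $N_a S_b - S_a N_b$, formed from two different
doublets. For $SU(6)$ it pairs the $6^* = (h^c,H,N)$ of a $\underline{27}$ with
the conjugate of $(d^c,L,S)$ in a $\underline{27}^*$.

As in Refs.~\cite{ma,hmrs}, we keep at the TeV scale only groups with no new
colored gauge bosons. Each row then offers just one colorless multiplet of roots
beyond $G_{SM}$, together with its conjugate. These are the $(1,1,1)$ in the 10,
the singlet, and the $(1,2,1/2)$ in the 5. If this multiplet is absent, $G$ has
one extra $U(1)$, fixed by $w$. If it is present, that $U(1)$ is supplied by its
coroots. Hence there are exactly six extensions of $G_{SM}$, listed here without
the factor $SU(3)_C$.
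\begin{center}
\begin{tabular}{l|ll}
mass term & extra $U(1)$ & nonabelian \\ \hline
$NN$ & $SU(2)_L \times U(1)_Y \times U(1)_N$
& $SU(2)_L \times SU(2)'_R \times U(1)$ \\
$NS$ & $SU(2)_L \times U(1)_Y \times U(1)_I$
& $SU(2)_L \times U(1)_Y \times SU(2)_I$ \\
$N \bar S$ & $SU(2)_L \times U(1)_Y \times U(1)_\eta$
& $SU(3)_L \times U(1)$
\end{tabular}
\end{center}
The first row, with $Q_N \propto \eta - 10 I$, is the result of
Refs.~\cite{ma,hmrs}. The other four groups are well known
\cite{group,lr,witten,spm}, but were excluded there. The conventional left-right
model remains excluded, because its $W_R$ lies in the $10_{-3,-1/2}$. So do all
groups of rank 6.

\section{Models for the Four New Subgroups}

It remains to show that the asymmetry survives when each new group is broken. Let
$\chi$ be the $G$ multiplet containing $S$, taken from an extra $\underline{27}$,
and let $\bar\chi$ be its conjugate. Take three families, one $E_6$ singlet
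$\zeta$, and
\begin{equation}
W_{\rm light} = W_{27} + \rho\, \zeta (\bar\chi \chi - u^2), \qquad
u \sim 10~{\rm TeV} .
\label{light}
\end{equation}
Here $W_{27}$ consists of the terms in $\underline{27}^3$, with an independent
coefficient for each $G$ invariant. We omit $hQQ$ and $u^c d^c h^c$, as in Model 1
of Ref.~\cite{hmrs}, so that $h$ is a leptoquark and $B$ is conserved. The soft
terms of the light fields are taken to conserve $B$ and $L$, as usual.

To this we add Eq.~(\ref{heavy}), completed to $G$ multiplets as follows.
\begin{center}
\begin{tabular}{l|cccc}
 & $U(1)_I$ & $SU(2)_I$ & $U(1)_\eta$ & $SU(3)_L$ \\ \hline
$N_a$ & $N$ & $(N,S)$ & $N$ & $(H,N)$ \\
$P_a$ & $S$ & $(N,S)'$ & $\bar S$ & $(\bar L,\bar S)$ \\
$X$ & $\bar\chi$ & $\bar\chi$ & $\chi$ & $\chi$
\end{tabular}
\end{center}
Every cubic term belongs to $\underline{27}^3$ or to $\underline{1} \cdot
\underline{27} \cdot \underline{27}^*$, and so conserves $B-L$. Every component of
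the mass term has $B-L=1$. All members of a multiplet have the same partial
widths, so Sec.~2 applies to all four cases.

The vacuum $\langle S \rangle = \langle \bar S \rangle = u$ of $\chi$ and
$\bar\chi$ breaks $G$ to $G_{SM}$ and gives mass to the exotic quarks and leptons.
It does not break $B-L$, and neither do $\langle H \rangle$ and $\langle H^c
\rangle$. Note that the terms in Eq.~(\ref{light}) and this vacuum force any
unbroken charge to vanish on $\zeta$ and on the singlet in $X$. Thus the violation
of $B-L$ by $M_a$ cannot be defined away. There are two ways in which it could
reach the light fields and erase the asymmetry.

The first is through loops. The group $G$ alone would allow terms such as
$L H^c X$, which violate $B-L$. These are not generated in the superpotential,
which is not renormalized in perturbation theory \cite{nr}. To check the kinetic
terms, give every chiral superfield the $R$ charge $2/3$, and treat $M_a$ as a
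spurion with $R = 2/3$ and $B-L=-1$. A term which violates $B-L$ must contain
unequal numbers of $M$ and $M^*$, so its coefficient carries $R$ charge. A kinetic
term $\Phi_i^\dagger \Phi_j$ has $R=0$. The balance must come from extra fields,
derivatives, or TeV-scale parameters, and these cost powers of $1/M$.

The leading effect is thus the operator $L H^c \zeta X/M_2$ of Sec.~2. After $G$
is broken, it gives couplings of order $y_2 \kappa_2 u/M_2 \simeq 2 \times
10^{-11}$. Their rates are below $10^{-21}\, T$, whereas ${\cal H} > 10^{-16}\, T$
for $T > 100$ GeV. They never come into equilibrium while sphalerons are active.

The second way is through the sphalerons of $G$. Up to a gauge generator, $B-L$
equals $\eta/10$ in the $SU(2)_I$ model and $I$ in the $SU(3)_L$ model. This
charge must have no anomaly with any nonabelian factor, counting {\it light}
fermions only. A complete $\underline{27}$ contributes zero because $E_6$ is
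anomaly-free, and so does a conjugate pair such as $\chi, \bar\chi$. For $U(1)_I$,
the heavy $N_a$ and $S_a$ may be taken from the three families, since they are
singlets of every nonabelian factor. In the other three models we keep three
complete families light and add the heavy pairs to them. These pairs are
vectorlike under $G$, so they bring no gauge anomaly. Condition (A) is then
satisfied in all four models.

With only the Standard Model particles present when the electroweak sphalerons
decouple, $B = (28/79)(B-L)$ \cite{ht}. Light singlets may hold part of the $B-L$.
If $\mu$ is its chemical potential, the Standard Model fields carry $B = 28\mu/11$
and $B-L = 79\mu/11$ in units of $T^2/6$. Each light $N$ adds at most $\mu$ to the
latter. With up to three of them, $B/(B-L) \geq 28/112 = 1/4$. Equation
(\ref{yield}) then gives
\begin{equation}
n_B/s \gtrsim 2.5 \times 10^{-10} \qquad (\sin\delta = 1).
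\end{equation}
The observed value is $8.7 \times 10^{-11}$ \cite{planck}. It is therefore
reached in each model for a smaller $\delta$.

Suppose finally that there are no chiral superfields other than three
$\underline{27}$'s. Then there is no $\bar S$, which removes $U(1)_\eta$ and
$SU(3)_L$. For $SU(2)_I$, the mass matrix of the three $(N,S)$ doublets is
antisymmetric, so exactly two become heavy. The light doublets then have
\begin{equation}
\sum \eta = 15 \times (-1) + 5 = -10 .
\end{equation}
Each $SU(2)_I$ sphaleron changes $B-L$ by one unit, and (A) fails.

On the other hand, $U(1)_I$ still works. Let the heavy pairs be $(N_{1,2},
S_{1,2})$, and let $\langle S_3 \rangle$ break the gauge symmetry as in
Ref.~\cite{hmrs}. Replace $\zeta X$ by $h h^c$ in Eq.~(\ref{heavy}), so that
$q_{ab} = 3 \kappa_a^* \kappa_b$. Section 2 and the arguments above are
unchanged. This theory has the same superfields and the same types of Yukawa
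couplings as the $U(1)_N$ model of Ref.~\cite{hmrs}. Hence the minimal particle
content has exactly three solutions: $U(1)_N$, $SU(2)'_R$, and $U(1)_I$.

\section{Neutrino Masses and New Neutral Currents}

None of the four new groups allows the operator $(L H^c)^2$. Small masses follow
instead from the Dirac version of the seesaw \cite{dseesaw,mp}. (See
Ref.~\cite{other} for other mechanisms with an extra $U(1)$, and with Dirac
doublets of a neutral $SU(2)$.) To the models of Eq.~(\ref{light}), add a third
heavy pair and two $E_6$ singlets $\nu^c_j$, whose only couplings are
$\kappa'_{aj} P_a \nu^c_j X$. Eliminating the heavy fields gives
\begin{equation}
W_{\rm eff} = - \sum_a \frac{y_{ai}}{M_a} L_i H^c
(\kappa_a \zeta + \kappa'_{aj} \nu^c_j) X, \qquad
(m_\nu)_{ij} = - v u \sum_a \frac{y_{ai} \kappa'_{aj}}{M_a} ,
\label{mnu}
\end{equation}
where $v = \langle H^c \rangle$.

We set to zero the couplings of any light $N$ of the three families to this Higgs
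doublet. For $SU(3)_L$ these could be tied to the charged-lepton couplings. To
avoid this, the two electroweak Higgs doublets are there taken from two further
conjugate pairs of triplets, and the families appear only in pairs in $W_{27}$.
Since $W_{\rm light}$ conserves $B-L$, it can only pair states with $B-L=1$ and
$-1$. Apart from the uncoupled $N$'s, there are three more neutral states of the
second kind than of the first. Three neutrinos thus get their masses only from
Eq.~(\ref{mnu}).

Let $y_{2i}$ and $y_{3i}$ be orthogonal vectors of length $1/\sqrt 8$, along the
observed directions of $\nu_3$ and $\nu_2$ respectively. Take $v = 170$ GeV,
$u = 10$ TeV, $M_3 = 2 M_2$, and $\kappa_3 = 0$, and let the only nonzero
$\kappa'$ be
\begin{equation}
\kappa'_{21} = 8.3 \times 10^{-3}, \qquad \kappa'_{32} = 2.9 \times 10^{-3} .
\end{equation}
Then $m_3 = 0.050$ eV, $m_2 = 0.0087$ eV, and $m_1 = 0$, with the observed mixing.
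Since $p_{13} = p_{23} = 0$, the third pair does not enter the decay asymmetry,
and $q_{22}$ changes by less than $10^{-4}$. The point (\ref{point}) therefore
gives the baryon asymmetry and the neutrino masses together. The $\zeta$ fermion
has a TeV mass, and its exchange adds a Majorana mass of only about $10^{-11}$ eV.
Neutrinoless double beta decay is unobservable in these models.

The three $U(1)$ solutions may be told apart by the invisible width of the $Z'$.
Neglecting gauge-boson mixing and superpartners,
\begin{equation}
\frac{\Gamma(Z' \to {\rm invisible})}{\sum_l \Gamma(Z' \to l^+ l^-)}
= \frac{3 Q_L^2 + \sum_s Q_s^2}{3 (Q_L^2 + Q_{e^c}^2)} ,
\end{equation}
where $s$ runs over the light singlets. This is $62/15$ for $U(1)_N$ \cite{hmrs}.
It is $51/5$ for $U(1)_\eta$, which has six light singlets. It is 1 for $U(1)_I$,
where the three heavy pairs use up all the singlets of the three families.

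\section{Conclusion}

If $B-L$ is violated by the masses of heavy singlet neutrinos, then six subgroups
of $E_6$ without new colored gauge bosons may survive to the TeV scale, and no
others. Three of them need only three $\underline{27}$'s. The discovery of a $Z_I$
or a $Z_\eta$ would thus not rule out high-scale leptogenesis.

Mechanisms outside conditions (A) and (B), such as that of Ref.~\cite{dlrw}, are
not covered by this list. For groups with new colored gauge bosons,
Eq.~(\ref{three}) is shown only to be necessary for leptogenesis. The models are
existence proofs: their pattern of masses and couplings is radiatively stable but
is not explained, and the chosen point needs an initial temperature of order
$10^{13}$ GeV. We have not studied their flavor constraints, or the cosmology of
the gravitino and of the light singlets.

\end{document}
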